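\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\p}{\partial}
\newcommand{\La}{\Lambda_{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\pv}{\mathrm{p.v.}}
\newcommand{\step}[1]{\medskip\noindent{\sc #1}}

\begin{document}

\title[Unidirectional flocks: a short proof]{Unidirectional flocks with singular communication: a short proof of global regularity and strong flocking}
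\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lear and Shvydkoy showed that non-vacuous unidirectional solutions of the Euler alignment system with kernel $|x|^{-(n+\alpha)}$, $1<\alpha<2$, stay smooth for all time and converge exponentially fast to a traveling wave. We give a short proof of their theorem which includes the local theory. The density and the momentum solve the same linear drift-diffusion equation, and a single two-point maximum principle gives Lipschitz bounds for both. A single energy inequality then gives existence, uniform Sobolev bounds and flocking. Beyond basic facts on Sobolev spaces, the only result we quote is the Kato--Ponce commutator estimate.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

The subject of this note is the Euler alignment system for a density $\rho$ and a velocity $\bu$ on the torus $\T^n=(\R/2\pi\Z)^n$:
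\begin{equation}\label{e:EAS}
\left\{
\begin{aligned}
\p_t\rho+\nabla\cdot(\rho\bu)&=0,\\
\p_t\bu+\bu\cdot\nabla\bu&=\pv\int_{\T^n}\big(\bu(x+z)-\bu(x)\big)\rho(x+z)\phi_\alpha(z)\dd z .
\end{aligned}\right.
\end{equation}
It is the hydrodynamic counterpart of the Cucker--Smale model \cite{CS2007}. We take the strongly singular kernel $\phi_\alpha(z)=\sum_{k\in\Z^n}|z+2\pi k|^{-n-\alpha}$, $0<\alpha<2$. The alignment force then equals $-\La(\rho\bu)+\bu\La\rho$, where
\[
\La f(x):=\pv\int_{\R^n}\frac{f(x)-f(x+z)}{|z|^{n+\alpha}}\dd z=\pv\int_{\T^n}\big(f(x)-f(x+z)\big)\phi_\alpha(z)\dd z
\]
is the Fourier multiplier with symbol $c_\alpha|k|^\alpha$ for some $c_\alpha=c_\alpha(n)>0$.

In one dimension, global regularity away from vacuum is due to Shvydkoy and Tadmor \cite{ST1,ST2,ST3} and to Do, Kiselev, Ryzhik and Tan \cite{DKRT2018}. These works rely on a conservation law for $u_x-\La\rho$, whose analogue for bounded kernels appears in \cite{CCTT2016}. The law is lost for general flows in higher dimensions. Lear and Shvydkoy \cite{LS-uni1,LS-uni2} observed that it survives for unidirectional flows $\bu=u\,\bd$, where $\bd=(1,0,\dots,0)$ and the scalar $u$ depends on all the variables. For such flows \eqref{e:EAS} reads
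\begin{equation}\label{e:uni}
\left\{
\begin{aligned}
\p_t\rho+\p_1(\rho u)&=0,\\
\p_tu+u\,\p_1u&=-\La(\rho u)+u\La\rho .
\end{aligned}\right.
\end{equation}
Write $\cM=\int_{\T^n}\rho_0\dd x$ and $\bar u=\cM^{-1}\int_{\T^n}\rho_0u_0\dd x$. We reprove the main result of \cite{LS-uni2} in the following form.

\begin{theorem}\label{t:main}
Let $1<\alpha<2$ and $m>\frac n2+1$, and let $(u_0,\rho_0)\in H^{m+1}(\T^n)\times H^{m+\alpha}(\T^n)$ with $\rho_0>0$. Then \eqref{e:uni} has exactly one global non-vacuous solution with these data such that
\[
u\in C_w([0,\infty);H^{m+1})\cap L^2([0,\infty);\dot H^{m+1+\alpha/2}),\qquad \rho\in C_w([0,\infty);H^{m+\alpha}).
\]
There are positive constants $c_0,C_0,C,\delta$ and a profile $\bar\rho\in H^{m+\alpha}$ such that, for all $t\ge0$,
\begin{gather}
c_0\le\rho(x,t)\le C_0,\label{e:rhobounds}\\
\|u(t)-\bar u\|_{W^{2,\infty}}+\|\rho(\cdot,t)-\bar\rho(\cdot-t\bar u\,\bd)\|_{W^{2,\infty}}\le C\ee^{-\delta t}.\label{e:flock}
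\end{gather}
\end{theorem}

In \cite[Theorem 1.2]{LS-uni2} the density converges in $C^\gamma$, $0<\gamma<1$, which follows from \eqref{e:flock}. The hypothesis there is written as $m\ge3$, and the proof also assumes $m>\frac n2+1$. For $n\le3$ the first condition implies the second. The second cannot be dropped in any dimension, since \eqref{e:flock} forces $u_0\in W^{2,\infty}$. We do not require $m$ to be an integer.

The proof in \cite{LS-uni2} starts from a local existence theorem with a continuation criterion. It then invokes Silvestre's H\"older estimate \cite{S2012} and bounds three gradients together by the nonlinear maximum principle of Constantin and Vicol \cite{CV2012}. Lear \cite{L2021} used Schauder estimates to treat $\alpha=1$ when $\p_1u_0=\La\rho_0$. Li, Miao, Tan and Xue \cite{LMTX} gave a second proof of global regularity, valid for $1\le\alpha<2$, with decay of $u-\bar u$ in $W^{1,\infty}$. They propagate moduli of continuity for $\rho$ and $u$ simultaneously, which requires estimating a singular integral of products of increments of $\rho$ and $u$. Recently Tan and Xue \cite{TX2026} settled the range $0<\alpha<1$ by pairing $\rho$ with $\nabla(-\Delta)^{-\alpha/2}u$. Both \cite{LMTX} and \cite{TX2026} take the local theory from \cite{LS-uni2}.

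Our argument is confined to $1<\alpha<2$ and has two parts. First, we pair $\rho$ with the momentum. In the frame where $\bar u=0$, both $\rho$ and $\ee^{\delta_0t}\rho u$, for a suitable $\delta_0>0$, solve
\[
\p_tw+u\,\p_1w+\rho\La w=f
\]
with bounded $u$ and $f$. No products of increments occur, and $f$ is never differentiated. One modulus of continuity serves for both functions. It leads directly from $L^\infty$ bounds to a Lipschitz bound for $\rho$ and to exponential decay of $\nabla u$. Second, we prove an energy inequality for Galerkin approximations whose growth rate is a power of $\|u\|_{W^{1,\infty}}$, and so is integrable in time. It replaces the local existence theorem, the continuation criterion and the separate decay estimate for $\nabla^2u$.

Several ingredients are borrowed. The equations for the density and the momentum, and the $L^\infty$ bounds of Step 1 in Section \ref{s:global}, come from \cite{ST1,ST2,TT2014,LS-uni2}; we include the short proofs. The modulus of continuity method is due to Kiselev, Nazarov and Volberg \cite{KNV2007}, and is akin to the Ishii--Lions method used for nonlocal Lipschitz estimates in \cite{BCCI}. Our handling of the coefficient $\rho$, with a logarithmic modulus of small amplitude, follows \cite{DKRT2018}, and exponentially decaying moduli appear in \cite{LMTX,TX2026}. The telescoping argument in Lemma \ref{l:contact}, which replaces the usual reflection formula for the dissipation, is an analytic relative of the refined basic coupling of Luo and Wang \cite{LW2019}. The form \eqref{e:uform} of the velocity equation, and a cancellation like the one in Lemma \ref{l:energy}, are also used in \cite{TX2026}.

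\medskip
\noindent\textit{Notation:} Functions on $\T^n$ are identified with periodic functions on $\R^n$. The $L^p$ norm is $|\cdot|_p$ and the $L^2$ product is $\langle\cdot,\cdot\rangle$. We set $J=(1-\Delta)^{1/2}$, $\|f\|_{H^s}=|J^sf|_2$ and $[Q,f]g=Q(fg)-fQg$. Constants may depend on $n,\alpha,m$ and the initial data. They do not depend on the time interval or on the Galerkin parameter unless we say so.

\medskip
\noindent\textit{Organization:} Section \ref{s:local} contains uniqueness, the energy inequality and the construction of approximate solutions for a short time. Section \ref{s:global} contains the Lipschitz bounds and the proof of Theorem \ref{t:main}.

\section{Local theory and the energy inequality}\label{s:local}

The substitution $(u,\rho)(x,t)\mapsto(u-\bar u,\rho)(x+t\bar u\,\bd,t)$ preserves \eqref{e:uni}, so \emph{we assume from now on that $\bar u=0$}. Set
\[
e:=\p_1u-\La\rho,\qquad q:=e/\rho,\qquad \mu:=\rho u .
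\]
We call a solution on $[0,T]$ \emph{classical} if $\rho>0$, $u,\rho\in C([0,T];C^2)$ and $e\in C([0,T];C^1)$. Fix $s$ with $\frac n2+1<s<m$. A non-vacuous solution that is bounded in $H^{m+1}\times H^{m+\alpha}$ on $[0,T]$ has time derivatives bounded in $L^2$. It is therefore weakly continuous in $H^{m+1}\times H^{m+\alpha}$ and continuous in $H^{s+1}\times H^{s+\alpha}$, and by the Sobolev embedding it is classical. In particular, solutions in the class of Theorem \ref{t:main} are classical.

In terms of $e$, system \eqref{e:uni} is
\begin{equation}\label{e:uform}
\p_t\rho=-\p_1(\rho u),\qquad \p_tu=-\La(\rho u)-eu .
\end{equation}
Applying $\p_1$ to the second equation and $\La$ to the first, and subtracting, gives $\p_te+\p_1(ue)=0$. Thus $u,\rho,e$ are $C^1$ in $(x,t)$ for a classical solution. Substituting $\p_1u=e+\La\rho$ in the equations for $\rho$ and $\mu$, we obtain
\begin{equation}\label{e:linear}
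\p_tq+u\,\p_1q=0,\qquad\quad \p_tw+u\,\p_1w+\rho\La w=-ew\quad\text{for } w\in\{\rho,\mu\}.
\end{equation}

\begin{lemma}[Uniqueness]\label{l:unique}
Two classical solutions on $[0,T]$ with the same initial data coincide.
\end{lemma}

\begin{proof}
Mark the second solution with primes and the differences with tildes. By \eqref{e:linear},
\[
\p_t\tilde q+u\,\p_1\tilde q=-\tilde u\,\p_1q',\qquad
\p_t\tilde w+u\,\p_1\tilde w+\rho\La\tilde w=-\tilde u\,\p_1w'-\tilde\rho\,\La w'-(q\rho w-q'\rho'w').
\]
Let $E=|\tilde\rho|_\infty+|\tilde\mu|_\infty+|\tilde q|_\infty$. Since $u=\mu/\rho$, the right-hand sides are bounded by $CE$, with $C$ depending on the two solutions. The maximum principle gives $E(t)\le C\int_0^tE$, so $E\equiv0$.
\end{proof}

Let $P_\nu$ be the projection onto the Fourier modes $|k|\le\nu$. We approximate \eqref{e:uform} by the system of ordinary differential equations
\begin{equation}\label{e:galerkin}
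\p_t\rho=-P_\nu\p_1(\rho u),\qquad \p_tu=-P_\nu\big(\La(\rho u)+eu\big),\qquad (u,\rho)|_{t=0}=(P_\nu u_0,P_\nu\rho_0),
\end{equation}
where still $e=\p_1u-\La\rho$. As before $\p_te=-P_\nu\p_1(ue)$, and $\int\rho=\cM$. Put
\[
Y:=1+\|u\|_{H^{m+1}}^2+\|e\|_{H^m}^2,\qquad N:=m+1+\tfrac\alpha2,\qquad \theta:=\frac{\alpha-1}{N}\in(0,1).
\]
Since $\La\rho=\p_1u-e$, we have
\begin{equation}\label{e:rhoY}
\|\rho\|_{H^{m+\alpha}}\le CY^{1/2}.
\end{equation}

We use the Kato--Ponce estimate \cite{KP1988}, in the form given in \cite[\S3.6]{Taylor}. Let $\beta>0$, and let $Q$ be a Fourier multiplier whose symbol $p\in C^\infty(\R^n)$ satisfies $|\nabla^jp(\xi)|\le C_j(1+|\xi|)^{\beta-j}$ for all $j\ge0$. Then
\begin{equation}\label{e:KP}
\big|[Q,f]g\big|_2\le C\big(\|f\|_{W^{1,\infty}}\|g\|_{H^{\beta-1}}+\|f\|_{H^\beta}|g|_\infty\big).
\end{equation}
We need this only for trigonometric polynomials on $\T^n$. That case follows from the estimate on $\R^n$: multiply $f$ and $g$ by a smooth cutoff $\chi(x/L)$, divide by $L^{n/2}$, and let $L\to\infty$.

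\begin{lemma}[Energy inequality]\label{l:energy}
For every $K\ge1$ there are $c_K,C_K>0$ with the following property. At any time when a solution of \eqref{e:galerkin} satisfies
\begin{equation}\label{e:K}
\|u\|_{W^{1,\infty}}+\|\rho\|_{W^{1,\infty}}+|e|_\infty\le K,\qquad \rho\ge 1/K,
\end{equation}
it also satisfies
\begin{equation}\label{e:energy}
\ddt Y+c_K\|u\|_{H^N}^2\le C_K\|u\|_{W^{1,\infty}}^\theta\,Y .
\end{equation}
\end{lemma}

\begin{proof}
In this proof constants depend on $K$. Write $a=\|u\|_{W^{1,\infty}}$, $Z=\|u\|_{H^N}$ and $\sigma=N-\alpha$. We have $J^\sigma\La=\sum_jQ_j\p_j$, where $Q_j=J^\sigma\La\Delta^{-1}\p_j$. The symbol of $Q_j$ may be cut off near the origin without changing it on $\Z^n\setminus\{0\}$, so \eqref{e:KP} applies to $Q_j$ with $\beta=N-1$. By the product rule,
\begin{align*}
J^\sigma\La(\rho u)&=\rho J^\sigma\La u+uJ^\sigma\La\rho+\sum_j\big([Q_j,\rho]\p_ju+[Q_j,u]\p_j\rho\big),\\
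J^\sigma(eu)&=uJ^\sigma e+[J^\sigma,u]e .
\end{align*}
When we add these, the highest derivatives of $\rho$ disappear, because $\La\rho+e=\p_1u$. Thus $J^\sigma(\La(\rho u)+eu)=c_\alpha\rho J^Nu+R$, where
\[
R=\rho J^\sigma(\La-c_\alpha J^\alpha)u+uJ^\sigma\p_1u+[J^\sigma,u]e+\sum_j\big([Q_j,\rho]\p_ju+[Q_j,u]\p_j\rho\big).
\]
The multiplier $\La-c_\alpha J^\alpha$ is bounded on $L^2$. Also $\sigma-1\le m$ and $N-1\le m+1\le\sigma+1$. Hence \eqref{e:KP} and \eqref{e:rhoY} give
\[
|R|_2\le C\big(\|u\|_{H^{\sigma+1}}+a\|e\|_{H^{\sigma-1}}+a\|\rho\|_{H^{N-1}}\big)\le C\big(\|u\|_{H^{\sigma+1}}+aY^{1/2}\big).
\]
Since $\sigma+N=2(m+1)$ and $P_\nu u=u$,
\[
\frac12\ddt\|u\|_{H^{m+1}}^2=\langle J^\sigma\p_tu,J^Nu\rangle\le-\frac{c_\alpha}KZ^2+|R|_2\,Z .
\]
For $e$ we integrate by parts and use \eqref{e:KP} with $Q=J^m\p_1$:
\[
\frac12\ddt\|e\|_{H^m}^2=\frac12\langle\p_1u,|J^me|^2\rangle-\langle[J^m\p_1,u]e,J^me\rangle\le C\big(aY^{1/2}+\|u\|_{H^{m+1}}\big)Y^{1/2}.
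\]
Now $\sigma+1=(1-\theta)N$, so $\|u\|_{H^{\sigma+1}}\le|u|_2^\theta Z^{1-\theta}\le Ca^\theta Z^{1-\theta}$. Using also $a\le Ca^\theta$, we arrive at
\[
\frac12\ddt Y+\frac{c_\alpha}KZ^2\le Ca^\theta\big(Z^{1-\theta}+Y^{1/2}\big)\big(Z+Y^{1/2}\big)\le a^\theta\big(\eps Z^2+C_\eps Y\big)
\]
for every $\eps>0$, by Young's inequality and $Y\ge1$. As $a^\theta\le K$, the choice $\eps=c_\alpha/(2K^2)$ proves \eqref{e:energy}.
\end{proof}

\begin{lemma}[Uniform time of existence]\label{l:local}
Given $Y_*\ge1$ and $b>0$, there is $\tau>0$, independent of $\nu$ and $t_0$, with the following property. If a solution of \eqref{e:galerkin} has $Y\le Y_*$ and $\rho\ge b$ at time $t_0$, then it exists on $[t_0,t_0+\tau]$ and satisfies $Y\le2Y_*$ and $\rho\ge b/2$ there.
\end{lemma}

\begin{proof}
While $Y\le2Y_*$ and $\rho\ge b/2$, the Sobolev embedding and \eqref{e:rhoY} give \eqref{e:K} with $K=K(Y_*,b)$. Hence $\ddt Y\le C(Y_*,b)$ by \eqref{e:energy}, and $|\p_t\rho|_\infty\le C\|\rho u\|_{H^{m+1}}\le C(Y_*)$. So neither bound can fail before a time $\tau(Y_*,b)$ has elapsed.
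\end{proof}

\section{Global well-posedness and strong flocking}\label{s:global}

In Steps 1--3 we bound an arbitrary classical solution on an interval $[0,T]$, with constants independent of $T$. In Step 4 we use these bounds to continue the Galerkin approximations. Step 5 proves \eqref{e:flock}.

\step{Step 1: bounds in $L^\infty$.}
Since $\La$ is symmetric, \eqref{e:uni} conserves mass and momentum, so $\int\rho=\cM$ and $\int\rho u=0$. By \eqref{e:linear}, $|q|\le|q_0|_\infty$. Let $\phi^-=\inf\phi_\alpha>0$ and $\delta_0=\phi^-\cM$. The spatial maximum $f^+$ and minimum $f^-$ of a $C^1$ function $f$ are Lipschitz in time. At almost every time, their derivatives equal $\p_tf$ at any point where they are attained.

At a maximum of $u$ we may replace $\phi_\alpha$ by $\phi^-$ in the alignment force, which gives
\[
\ddt u^+\le\phi^-\int_{\T^n}(u-u^+)\rho\dd x=-\delta_0u^+ .
\]
The minimum is treated in the same way, and therefore
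\begin{equation}\label{e:align}
|u(t)|_\infty\le|u_0|_\infty\ee^{-\delta_0t}.
\end{equation}

Since $\phi_\alpha$ is not integrable, we can fix $L$ with $\int_{\T^n}\min(\phi_\alpha,L)\ge|q_0|_\infty+1$. At a maximum of $\rho$, replacing $\phi_\alpha$ by $\min(\phi_\alpha,L)$ gives $\La\rho\ge(|q_0|_\infty+1)\rho^+-L\cM$. At a minimum, $-\La\rho\ge\phi^-(\cM-(2\pi)^n\rho^-)$. At both points $\p_t\rho=-\rho(\La\rho+q\rho)$ by \eqref{e:linear}, so
\[
\ddt\rho^+\le\rho^+\big(L\cM-\rho^+\big),\qquad
\ddt\rho^-\ge\rho^-\Big(\delta_0-\big(|q_0|_\infty+(2\pi)^n\phi^-\big)\rho^-\Big).
\]
These logistic inequalities prove \eqref{e:rhobounds}. It follows that $|e|\le C_0|q_0|_\infty$.

\step{Step 2: the dissipation at a pair of contact points.}

\begin{lemma}\label{l:contact}
Let $w\in C^2(\T^n)$, and let $\omega\in C^1([0,\infty))$ be increasing and concave. Suppose that $w(x')-w(y')\le\omega(|x'-y'|)$ for all $x',y'\in\R^n$, with equality at a pair $(x,y)$ for which $r=|x-y|>0$. Then $|\nabla w(x)|,|\nabla w(y)|\le\omega'(r)$, and for all numbers $b,b'\ge c_0$,
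\begin{equation}\label{e:contact}
b\,\La w(x)-b'\La w(y)\ge r^{-\alpha}\Big(\kappa_1c_0\big(2\omega(r)-\omega(2r)\big)-\kappa_2|b-b'|\,r\omega'(r)\Big),
\end{equation}
where $\kappa_1,\kappa_2>0$ depend only on $n$ and $\alpha$.
\end{lemma}

\begin{proof}
Let $h=x-y$ and $G(z)=\omega(r)-w(x+z)+w(y+z)\ge0$. Because $y+h=x$, two terms cancel in the sum
\[
G(z)+G(z+h)=2\omega(r)-\big(w(x+h+z)-w(y+z)\big)\ge2\omega(r)-\omega(2r).
\]
Integrating over $|z|<r$ gives $2\int_{|z|<2r}G\ge|B_1|r^n(2\omega(r)-\omega(2r))$, where $B_1$ is the unit ball. Hence
\begin{equation}\label{e:two}
\La w(x)-\La w(y)=\int_{\R^n}\frac{G(z)}{|z|^{n+\alpha}}\dd z\ge\kappa_1r^{-\alpha}\big(2\omega(r)-\omega(2r)\big),\qquad \kappa_1=\frac{|B_1|}{2^{n+\alpha+1}}.
\end{equation}
Next, by the hypothesis and concavity,
\begin{align*}
w(x+z)-w(x)&\le\omega(|h+z|)-\omega(r)\le\omega'(r)\big(|h+z|-|h|\big),\\
w(y)-w(y+z)&\le\omega(|h-z|)-\omega(r)\le\omega'(r)\big(|h-z|-|h|\big).
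\end{align*}
The gradient bounds follow. Integrating against $|z|^{-n-\alpha}$ and rescaling, we also get
\begin{equation}\label{e:one}
\max\{-\La w(x),\La w(y)\}\le\kappa_2r^{1-\alpha}\omega'(r),\qquad \kappa_2=\int_{\R^n}\frac{|\bd+z|+|\bd-z|-2}{2|z|^{n+\alpha}}\dd z,
\end{equation}
and $\kappa_2$ is finite because $1<\alpha<2$. Finally,
\[
b\,\La w(x)-b'\La w(y)=\min(b,b')\big(\La w(x)-\La w(y)\big)+(b-b')_+\La w(x)-(b'-b)_+\La w(y).
\]
Since $\La w(x)-\La w(y)\ge0$, the bounds \eqref{e:two} and \eqref{e:one} give \eqref{e:contact}.
\end{proof}

\step{Step 3: Lipschitz bounds.}
In this step $w$ denotes either of the two functions $\rho$ and $\ee^{\delta_0t}\mu$. By \eqref{e:linear} and Step 1, there is a constant $B>0$ such that
\begin{equation}\label{e:w}
\p_tw+u\,\p_1w+\rho\La w=f,\qquad |w|,\,|u|,\,|f|\le B,\qquad |\nabla w(\cdot,0)|\le B,
\end{equation}
where $f=-ew$ in the first case and $f=(\delta_0-e)w$ in the second. Define
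\[
\Omega(\xi)=\int_0^\xi\frac{\mathrm{d}\zeta}{1+\zeta^{\alpha-1}+\zeta},\qquad D(\xi)=2\Omega(\xi)-\Omega(2\xi).
\]
The function $\Omega$ is increasing, unbounded and strictly concave, so $D>0$ on $(0,\infty)$. Moreover $\Omega'\le1$ and $\xi\Omega'\le1$. As $\xi\to0$ we have $\Omega(\xi)=\xi-\xi^\alpha/\alpha+o(\xi^\alpha)$, hence $D(\xi)\sim(2^\alpha-2)\xi^\alpha/\alpha$, while $\xi\Omega'\Omega\le\xi^2$. As $\xi\to\infty$ we have $D\sim\Omega\ge\xi\Omega'\Omega$, because $\Omega(2\xi)-\Omega(\xi)\le\log2$. Consequently, for some $C_1\ge1$ and every $S>0$,
\begin{equation}\label{e:Omega}
\xi\,\Omega'(\xi)\,\Omega(\xi)\le C_1D(\xi)\quad\text{for all }\xi>0,\qquad d_S:=\inf_{0<\xi\le S}\xi^{-\alpha}D(\xi)>0 .
\end{equation}
Choose $\eps$, then $S$, then $\lambda$, so that
\begin{equation}\label{e:choice}
\kappa_2C_1\eps=\tfrac12\kappa_1c_0,\qquad \eps\,\Omega(S)=2B,\qquad \lambda\ge S,\qquad \tfrac12\kappa_1c_0\,\eps\,d_S\lambda^\alpha>2B+2B\eps\lambda .
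\end{equation}
The last condition holds for large $\lambda$ because $\alpha>1$. Let $\eta>0$ be arbitrary and set $\omega(r)=\eta+\eps\,\Omega(\lambda r)$. We claim that both functions $w$ satisfy
\begin{equation}\label{e:claim}
w(x,t)-w(y,t)<\omega(|x-y|)\qquad\text{for all }x,y\in\R^n,\ t\in[0,T].
\end{equation}

By concavity, $\eps\,\Omega(\lambda r)\ge2B\min(\lambda r/S,1)\ge2B\min(r,1)$, so \eqref{e:claim} holds at $t=0$. It can fail only where $\lambda|x-y|\le S$. If it fails, then by periodicity and compactness there is a first time $t>0$ at which equality occurs, for one of the two functions $w$ and some pair $(x,y)$. At that time both functions obey the non-strict inequality, and
\[
\p_t\big(w(x,t)-w(y,t)\big)\ge0 .
\]
Since $\eta>0$, we have $r=|x-y|>0$, so $\xi=\lambda r\in(0,S]$. The density is one of our two functions, so $|\rho(x)-\rho(y)|\le\omega(r)$. By \eqref{e:Omega},
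\[
|\rho(x)-\rho(y)|\,r\omega'(r)\le\eps\,\xi\Omega'(\xi)\big(\eta+\eps\,\Omega(\xi)\big)\le C_1\eps\big(\eta+\eps D(\xi)\big)=C_1\eps\big(2\omega(r)-\omega(2r)\big).
\]
Lemma \ref{l:contact} and the choice of $\eps$ now give
\[
\rho(x)\La w(x)-\rho(y)\La w(y)\ge\tfrac12\kappa_1c_0\,r^{-\alpha}\big(\eta+\eps D(\xi)\big)\ge\tfrac12\kappa_1c_0\,\eps\,d_S\lambda^\alpha .
\]
The same lemma gives $|\nabla w|\le\omega'(r)\le\eps\lambda$ at $x$ and at $y$. Therefore, by \eqref{e:w} and \eqref{e:choice},
\[
\p_t\big(w(x,t)-w(y,t)\big)\le2B+2B\eps\lambda-\tfrac12\kappa_1c_0\,\eps\,d_S\lambda^\alpha<0 .
\]
This contradiction proves \eqref{e:claim}. Letting $\eta\to0$ we find $|\nabla w|\le\eps\lambda$. Since $\rho\nabla u=\nabla\mu-u\nabla\rho$, it follows from \eqref{e:rhobounds} and \eqref{e:align} that
\begin{equation}\label{e:Lip}
\|\rho(t)\|_{W^{1,\infty}}\le C,\qquad |\nabla\mu(t)|_\infty+\|u(t)\|_{W^{1,\infty}}\le C\ee^{-\delta_0t}.
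\end{equation}

\step{Step 4: global existence.}
By Steps 1 and 3 there are constants $K\ge\max(1,2/c_0)$ and $I$ such that every classical solution with data $(u_0,\rho_0)$, on any interval $[0,T]$, satisfies
\begin{equation}\label{e:room}
\|u\|_{W^{1,\infty}}+\|\rho\|_{W^{1,\infty}}+|e|_\infty\le K-1,\qquad \rho\ge c_0,\qquad \int_0^T\|u\|_{W^{1,\infty}}^\theta\dd t\le I-1 .
\end{equation}
Let $Y_0$ be the value of $Y$ for $(u_0,\rho_0)$. Put $Y_*=Y_0\,\ee^{C_KI}$, and take $\tau$ from Lemma \ref{l:local} with $b=c_0/2$. Denote the solutions of \eqref{e:galerkin} by $(u_\nu,\rho_\nu)$, and consider the statement
\[
(\mathrm{H}_T)\qquad\text{for all large $\nu$, $(u_\nu,\rho_\nu)$ exists on $[0,T]$, with $Y_\nu\le2Y_*$ and $\rho_\nu\ge c_0/4$.}
\]
Here the meaning of ``large'' may depend on $T$. We have $Y_\nu(0)\le Y_0$, and $P_\nu\rho_0\to\rho_0$ uniformly, so Lemma \ref{l:local} gives $(\mathrm{H}_\tau)$.

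Assume $(\mathrm{H}_T)$. By \eqref{e:rhoY} the approximations are bounded in $H^{m+1}\times H^{m+\alpha}$, and by \eqref{e:galerkin} their time derivatives are bounded in $L^2$. By the Arzel\`a--Ascoli theorem they are precompact in $C([0,T];H^{s+1}\times H^{s+\alpha})$. Every limit point is a classical solution with data $(u_0,\rho_0)$, so by Lemma \ref{l:unique} the whole sequence converges to one such solution $(u,\rho)$. In particular $u_\nu,\rho_\nu,e_\nu$ converge in $C([0,T];C^1)$.

The limit obeys \eqref{e:room}. Hence for large $\nu$ the approximations satisfy \eqref{e:K} and $\rho_\nu\ge c_0/2$ on $[0,T]$, together with $\int_0^T\|u_\nu\|_{W^{1,\infty}}^\theta\dd t\le I$. Gr\"onwall's inequality applied to \eqref{e:energy} gives
\begin{equation}\label{e:final}
\sup_{[0,T]}Y_\nu\le Y_*,\qquad c_K\int_0^T\|u_\nu\|_{H^N}^2\dd t\le Y_0+C_KIY_* .
\end{equation}
Lemma \ref{l:local} with $t_0=T$ now yields $(\mathrm{H}_{T+\tau})$.

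By induction $(\mathrm{H}_T)$ holds for every $T$, and we obtain a global classical solution. The bounds \eqref{e:final} do not depend on $T$, and they pass to the limit by weak lower semicontinuity. Thus
\begin{equation}\label{e:uniform}
\sup_{t\ge0}\big(\|u(t)\|_{H^{m+1}}+\|\rho(t)\|_{H^{m+\alpha}}\big)+\int_0^\infty\|u(t)\|_{H^{m+1+\alpha/2}}^2\dd t<\infty .
\end{equation}
As noted at the start of Section \ref{s:local}, this implies weak continuity in time. So the solution lies in the class of Theorem \ref{t:main}, and it is unique in that class by Lemma \ref{l:unique}.

\step{Step 5: strong flocking.}
By \eqref{e:Lip}, $|\p_t\rho|_\infty=|\p_1\mu|_\infty\le C\ee^{-\delta_0t}$. Hence $\rho(t)$ has a uniform limit $\bar\rho$ as $t\to\infty$, and $\bar\rho\in H^{m+\alpha}$ by \eqref{e:uniform}. Together with \eqref{e:align} this gives
\[
|u(t)|_2+|\rho(t)-\bar\rho|_2\le C\ee^{-\delta_0t}.
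\]
Interpolating with \eqref{e:uniform}, we find $\delta>0$ such that
\[
\|u(t)\|_{H^{s+1}}+\|\rho(t)-\bar\rho\|_{H^{s+\alpha}}\le C\ee^{-\delta t}.
\]
Both spaces embed in $W^{2,\infty}$, since $s>\frac n2+1$ and $\alpha>1$. Returning to the original frame gives \eqref{e:flock}, and Theorem \ref{t:main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BCCI}
G.~Barles, E.~Chasseigne, A.~Ciomaga, and C.~Imbert.
\newblock Lipschitz regularity of solutions for mixed integro-differential equations.
\newblock {\em J. Differential Equations}, 252:6012--6060, 2012.

\bibitem{CCTT2016}
J.~A. Carrillo, Y.-P. Choi, E.~Tadmor, and C.~Tan.
\newblock Critical thresholds in 1D Euler equations with non-local forces.
\newblock {\em Math. Models Methods Appl. Sci.}, 26:185--206, 2016.

\bibitem{CV2012}
P.~Constantin and V.~Vicol.
\newblock Nonlinear maximum principles for dissipative linear nonlocal operators and applications.
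\newblock {\em Geom. Funct. Anal.}, 22:1289--1321, 2012.

\bibitem{CS2007}
F.~Cucker and S.~Smale.
\newblock Emergent behavior in flocks.
\newblock {\em IEEE Trans. Automat. Control}, 52:852--862, 2007.

\bibitem{DKRT2018}
T.~Do, A.~Kiselev, L.~Ryzhik, and C.~Tan.
\newblock Global regularity for the fractional Euler alignment system.
\newblock {\em Arch. Ration. Mech. Anal.}, 228:1--37, 2018.

\bibitem{KP1988}
T.~Kato and G.~Ponce.
\newblock Commutator estimates and the Euler and Navier--Stokes equations.
\newblock {\em Comm. Pure Appl. Math.}, 41:891--907, 1988.

\bibitem{KNV2007}
A.~Kiselev, F.~Nazarov, and A.~Volberg.
\newblock Global well-posedness for the critical 2D dissipative quasi-geostrophic equation.
\newblock {\em Invent. Math.}, 167:445--453, 2007.

\bibitem{L2021}
D.~Lear.
\newblock Global existence and limiting behavior of unidirectional flocks for the fractional Euler alignment system.
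\newblock arXiv:2105.12064.

\bibitem{LS-uni1}
D.~Lear and R.~Shvydkoy.
\newblock Existence and stability of unidirectional flocks in hydrodynamic Euler alignment systems.
\newblock arXiv:1911.10661.

\bibitem{LS-uni2}
D.~Lear and R.~Shvydkoy.
\newblock Unidirectional flocks in hydrodynamic Euler alignment system II: singular models.
\newblock arXiv:2002.05802.

\bibitem{LMTX}
Y.~Li, Q.~Miao, C.~Tan, and L.~Xue.
\newblock Global well-posedness and refined regularity criterion for the uni-directional Euler-alignment system.
\newblock arXiv:2308.09609.

\bibitem{LW2019}
D.~Luo and J.~Wang.
\newblock Refined basic couplings and Wasserstein-type distances for SDEs with L\'evy noises.
\newblock {\em Stochastic Process. Appl.}, 129:3129--3173, 2019.

\bibitem{ST1}
R.~Shvydkoy and E.~Tadmor.
\newblock Eulerian dynamics with a commutator forcing.
\newblock {\em Trans. Math. Appl.}, 1:tnx001, 2017.

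\bibitem{ST2}
R.~Shvydkoy and E.~Tadmor.
\newblock Eulerian dynamics with a commutator forcing II: Flocking.
\newblock {\em Discrete Contin. Dyn. Syst.}, 37:5503--5520, 2017.

\bibitem{ST3}
R.~Shvydkoy and E.~Tadmor.
\newblock Eulerian dynamics with a commutator forcing III. Fractional diffusion of order $0<\alpha<1$.
\newblock {\em Phys. D}, 376/377:131--137, 2018.

\bibitem{S2012}
L.~Silvestre.
\newblock H\"older estimates for advection fractional-diffusion equations.
\newblock {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 11:843--855, 2012.

\bibitem{TT2014}
E.~Tadmor and C.~Tan.
\newblock Critical thresholds in flocking hydrodynamics with non-local alignment.
\newblock {\em Philos. Trans. R. Soc. A}, 372:20130401, 2014.

\bibitem{TX2026}
C.~Tan and L.~Xue.
\newblock Global regularity for the unidirectional Euler-alignment system with supercritical dissipation.
\newblock arXiv:2609.25748.

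\bibitem{Taylor}
M.~E. Taylor.
\newblock {\em Pseudodifferential Operators and Nonlinear PDE}.
\newblock Progress in Mathematics 100, Birkh\"auser, Boston, 1991.

\end{thebibliography}

\end{document}
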